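\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}{Problem}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathscr{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Highly-arc-transitive digraphs and simple groups]{An optimal reduction of highly-arc-transitive digraphs to finite simple groups}
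\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite connected $(G,s)$-arc-transitive digraph of period $r$, other than a directed cycle, and let $t=\lfloor s/r\rfloor-1$. We show that if $t\ge2$, then a nonabelian simple composition factor $T$ of $G$ acts $t$-arc-transitively on a connected digraph derived from $\Gamma$. Chen and Praeger obtained this for $r\le2$, with an almost simple group in place of $T$. We prove that the value of $t$ is best possible for all $r$ and $s$.

We also identify $T$. Once $t\ge992$, it is an alternating group of degree at least $2t$ or a classical group of dimension greater than $t/4$. Conversely, every alternating or classical simple group of large degree or dimension $n$ acts $s$-arc-transitively on a connected digraph with $s$ linear in $n$. This determines the families of simple groups for which $s$ is unbounded.
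\end{abstract}

\maketitle

\section{Introduction}

Praeger~\cite{Praeger} showed in 1989 that finite connected $s$-arc-transitive digraphs exist for every $s$ and every valency. Her examples have a directed cycle as a normal quotient. Examples with no such quotient, admitting alternating and symmetric groups, were found by Conder, Lorimer and Praeger~\cite{CLP}. Recently Chen and Praeger~\cite{CP}, building on work of Giudici and Xia~\cite{GX}, reduced the study of digraphs with no cyclic normal quotient to that of almost simple groups. Our purpose is to extend their reduction to all digraphs, to show that it is then optimal, and to determine the simple groups at which it can end.

A \emph{digraph} $\Gamma$ is a finite set $V\Gamma$ together with a nonempty set of \emph{arcs} $(u,v)\in V\Gamma\times V\Gamma$, such that $(u,v)$ and $(v,u)$ are never both arcs. If this last condition is dropped we speak of a \emph{generalised digraph}. An \emph{$s$-arc}, or \emph{walk} of length $s$, is a sequence $(v_0,\dots,v_s)$ in which each $(v_i,v_{i+1})$ is an arc. For $G\le\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} if $G$ is transitive both on vertices and on $s$-arcs. For $N\le\Aut(\Gamma)$, the vertices of the \emph{quotient} $\Gamma_N$ are the $N$-orbits, and its arcs are the images of the arcs of $\Gamma$. The \emph{period} of $\Gamma$ is the greatest common divisor of the lengths of its closed walks.

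The main theorem of Chen and Praeger~\cite[Theorem 1.2]{CP} concerns the family $\DD$ of triples $(\Gamma,G,s)$ such that $\Gamma$ is connected and $(G,s)$-arc-transitive, $s\ge2$, and no quotient $\Gamma_N$ with $N\unlhd G$ is a directed cycle of length at least $3$. The last condition says exactly that the period $r$ is $1$ (the non-bipartite case) or $2$ (the bipartite case); see Subsection~\ref{s:period}. For such a triple with $s\ge3r$, they obtain a $(\lfloor s/r\rfloor-1)$-arc-transitive digraph with a vertex-quasiprimitive almost simple group, by a sequence of normal quotients, subnormal quotients and bipartite halves. The following notion includes the outcome of every such sequence (Remark~\ref{r:section}).

\begin{definition}\label{d:section}
For $j\ge1$, let $\Gamma^{[j]}$ be the generalised digraph on $V\Gamma$ in which $(u,w)$ is an arc if $\Gamma$ has a $j$-arc from $u$ to $w$. Let $\Delta$ be a connected component of $\Gamma^{[j]}$, let $K\le G$ have $V\Delta$ as an orbit, and let $C\unlhd K$. If $L$ is the permutation group induced by $K$ on $\Sigma=\Delta_C$, then $(\Sigma,L)$ is called a \emph{section} of $(\Gamma,G)$.
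\end{definition}

Our main result is the following. Here $\Alt(5)$, $\Alt(6)$ and $\Alt(8)$ are regarded as classical groups, and the \emph{dimension} of a classical group is that of its natural module.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a connected $(G,s)$-arc-transitive digraph of period $r$ which is not a directed cycle. Suppose that $s\ge3r$, and put $t=\lfloor s/r\rfloor-1$. Then $(\Gamma,G)$ has a section $(\Sigma,T)$ such that:
\begin{enumerate}
\item[(a)] $T$ is a nonabelian simple composition factor of $G$, and $\Sigma$ is a connected $(T,t)$-arc-transitive digraph;
\item[(b)] either $T=\Alt(n)$ with $n\ge2t$, or $T$ is classical of dimension $n>t/4$, or $T$ is exceptional or sporadic and $t<992$.
\end{enumerate}
\end{theorem}

For a nonabelian simple group $T$, let $\sigma(T)$ be the largest $s$ for which there is a connected $(T,s)$-arc-transitive digraph. The next theorem shows that neither the value of $t$ nor the hypothesis $s\ge3r$ can be improved.

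\begin{theorem}\label{t:sharp}
Let $r\ge1$. For each of {\rm(a)--(c)} there is a connected $(G,s)$-arc-transitive digraph $\Gamma$ of valency $2$ and period $r$ with the stated property.
\begin{enumerate}
\item[(a)] Here $s\ge2r$ is arbitrary, and no section $(\Sigma,L)$ of $(\Gamma,G)$ with $L$ almost simple is $(L,\lfloor s/r\rfloor)$-arc-transitive.
\item[(b)] Here $s=r(t+1)$ with $t\ge2$ arbitrary, and $\sigma(T)=t$ for each nonabelian composition factor $T$ of $G$.
\item[(c)] Here $s=3r$, and no almost simple group whose socle is a composition factor of $G$ acts faithfully and $3$-arc-transitively on any connected digraph.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main}(b) comes from the upper bounds in our third theorem. The lower bounds show that it has the correct order of magnitude in every alternating and classical family.

\begin{theorem}\label{t:sigma}
For each finite nonabelian simple group $T$, the bounds in Table~\ref{tab} hold.
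\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
$T$ & $\sigma(T)\ge$ & $\sigma(T)\le$\\
\hline
$\Alt(n)$, $n\ge7$ odd & $(n-3)/2$ & $(n-3)/2$\\
$\Alt(n)$, $n\ge10$ even & $n/2-3$ & $n/2$\\
classical of dimension $n$ & $\lfloor (n-20)/6\rfloor$ if $n\ge32$ & $4n-1$\\
exceptional or sporadic & -- & $991$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for Theorem~\ref{t:sigma}}\label{tab}
\end{table}

Theorem~\ref{t:main}(a) is proved in Section~\ref{s:redn}, using neither the O'Nan--Scott theory nor the classification of finite simple groups. The upper bounds for $\sigma(T)$ are obtained in Sections~\ref{s:alt} and~\ref{s:lie}, and the lower bounds in Section~\ref{s:con}. We assemble the proofs of Theorems~\ref{t:main} and~\ref{t:sigma} in Section~\ref{s:proof}, and prove Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\subsection{Commentary and open problems}

\subsubsection{Simple groups with $s$ unbounded}
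Problem~1 of \cite{CP} asks, in its second part, which families of simple groups occur as socles of vertex-quasiprimitive $s$-arc-transitive groups with $s$ unbounded. Alternating groups occur by \cite{CLP}, and examples for special linear groups are announced in \cite{CP}. For a given socle $T$, the largest such $s$ is $\sigma(T)$ or $\sigma(T)+1$, by Lemma~\ref{l:basic}(c). Theorem~\ref{t:sigma} therefore gives the answer: \emph{$s$ is unbounded if and only if the family contains alternating groups of unbounded degree or classical groups of unbounded dimension.}

For vertex-primitive groups much smaller bounds are known, for instance $s\le2$ for linear socles~\cite{GLX} and for exceptional socles~\cite{CY}. These do not apply here, since the group $T$ in Theorem~\ref{t:main} need not be primitive.

\subsubsection{The reduction sequences of Chen and Praeger}
Theorem~\ref{t:sharp}(a) with $r\le2$ shows that the bounds on arc-transitivity in \cite[Theorem 1.2]{CP} are best possible for every $s$. For $r=2$ our group $G$ is bi-quasiprimitive. Taking $s=5$, we obtain a bi-quasiprimitive $5$-arc-transitive digraph from which no reduction sequence leads to a member of $\DD$ with almost simple group. This answers \cite[Problem 4]{CP} affirmatively.

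\subsubsection{Digraphs which are not sections}
One may ask for a highly-arc-transitive action of a composition factor on an arbitrary digraph, rather than on a section. Theorem~\ref{t:sharp}(b) shows that nothing is gained when $r$ divides $s$. We have not settled the other values of $s$, nor found the correct constants for the classical groups.

\begin{problem}
Under the hypotheses of Theorem~\ref{t:main}, must $G$ have a composition factor $T$ with $\sigma(T)\ge\lceil s/r\rceil-1$?
\end{problem}

\begin{problem}
Determine the asymptotic behaviour of $\sigma(T)/n$ in each family of classical groups $T$ of dimension $n$.
\end{problem}

\section{Reduction steps for $(G,s)$-arc-transitive digraphs}\label{s:redn}

In this section groups may act unfaithfully. Note that a $(G,s)$-arc-transitive generalised digraph is $(G,i)$-arc-transitive for all $i\le s$.

\subsection{The period}\label{s:period}
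Let $\Gamma$ be a connected $G$-vertex-transitive generalised digraph of period $r$. Being finite and vertex-transitive, $\Gamma$ is strongly connected. Hence (see \cite[Section 3.4]{BR}) $V\Gamma$ is partitioned into \emph{classes} $V_i$, $i\in\ZZ_r$, with the following property. For $u\in V_i$ and $w\in V_j$, every walk from $u$ to $w$ has length congruent to $j-i$ modulo $r$, and all sufficiently large such lengths occur.

It follows that each component of each $\Gamma^{[j]}$ is a union of classes, and that $V_0$ carries a component of $\Gamma^{[r]}$ of period $1$. The group $G$ permutes the classes as a regular cyclic group. The kernel $G^0$ of this action contains all vertex stabilisers and is transitive on each class. So if $r\ge3$, then $\Gamma_{G^0}$ is a directed cycle of length $r$. Conversely, the length of any cyclic quotient divides $r$. This justifies our description of $\DD$.

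\begin{remark}\label{r:section}
The normal and subnormal quotients of \cite{CP} are sections with $j=1$, and a bipartite half is a section with $j=2$ and $C=1$. Let $\Delta_C$ be a section, with $\Delta$ a component of $\Gamma^{[j]}$. A normal or subnormal quotient of $\Delta_C$ has the form $\Delta_{C'}$, where $C\le C'\unlhd K'\le K$ and $K'$ is transitive on $V\Delta$. If $\Delta_C$ is bipartite then so is $\Delta$, and a bipartite half of $\Delta_C$ is the quotient by $C$ of a component of $\Gamma^{[2j]}$. Thus every term of a reduction sequence in the sense of \cite[Definition 1.1]{CP} is a section of the first term.
\end{remark}

\subsection{Reduction to a simple group}
Parts (b) and (c) of the next lemma are versions of \cite[Lemma 3.2]{Praeger} and \cite[Corollary 2.11]{GX}.

\begin{lemma}\label{l:basic}
Let $\Gamma$ be a connected $(G,s)$-arc-transitive generalised digraph of valency $k$, where $s\ge1$.
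\begin{enumerate}
\item[(a)] If $\Gamma$ has period $1$ and more than one vertex, then $k\ge2$. If $k\ge2$ and $s\ge2$, then $\Gamma$ is a digraph.
\item[(b)] If $N\unlhd G$, then $\Gamma_N$ is connected and $(G,s)$-arc-transitive, and its period divides that of $\Gamma$.
\item[(c)] If $M\unlhd G$ is vertex-transitive, then $\Gamma$ is $(M,s-1)$-arc-transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k=1$ then $\Gamma$ is a cycle, of period $|V\Gamma|$. If $s\ge2$ and $(u,v,u)$ is a $2$-arc, possibly with $u=v$, then every $2$-arc is closed. So $u$ is the only out-neighbour of $v$, and $k=1$.

(b) Every walk of $\Gamma_N$ lifts to $\Gamma$, and closed walks of $\Gamma$ project to closed walks.

(c) Suppose that $1\le i<s$ and $M$ is transitive on $(i-1)$-arcs. For any $i$-arcs $\alpha,\beta$ there is then an $(i+1)$-arc which begins with $\alpha$ and ends with a member of $\beta^M$. Taking $\beta=\alpha$ gives an $(i+1)$-arc whose initial and final $i$-arcs lie in the same $M$-orbit. As $M\unlhd G$ and $G$ is transitive on $(i+1)$-arcs, every $(i+1)$-arc has this property. Hence $\alpha^M=\beta^M$ for all $\alpha,\beta$, and (c) follows by induction.
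\end{proof}

\begin{proposition}\label{p:redn}
Under the hypotheses of Theorem~\ref{t:main}, there is a section $(\Sigma,T)$ satisfying part {\rm(a)} of that theorem.
\end{proposition}

\begin{proof}
Let $\Delta$ be the component of $\Gamma^{[r]}$ on $V_0$. It has period $1$, and $|V_0|>1$ since $\Gamma$ is not a cycle. Each $(t+1)$-arc of $\Delta$ comes from an $r(t+1)$-arc of $\Gamma$, and $r(t+1)\le s$. So $\Delta$ is $(G^0,t+1)$-arc-transitive.

Let $N$ be maximal among the normal subgroups of $G^0$ which are intransitive on $V_0$, and let $M/N$ be a minimal normal subgroup of $G^0/N$. Then $M$ is transitive on $V_0$, so $\Delta$ is $(M,t)$-arc-transitive by Lemma~\ref{l:basic}(c). Now let $C$ be maximal among the intransitive normal subgroups of $M$ containing $N$, and put $\Sigma=\Delta_C$. By Lemma~\ref{l:basic}(a) and (b), $\Sigma$ is a connected $(M,t)$-arc-transitive digraph of valency at least $2$. By the maximality of $C$, the group $M/C$ is faithful on $V\Sigma$ and each of its nontrivial normal subgroups is transitive.

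As a quotient of $M/N$, the group $M/C$ is a direct product of simple groups. Let $T$ be one of these. Then $T$ is vertex-transitive, and so it is arc-transitive by Lemma~\ref{l:basic}(c), since $t\ge2$. In particular $T$ is not regular, so its centraliser in $M/C$ is intransitive. This centraliser is normal in $M/C$ and is therefore trivial. Thus $T$ is nonabelian and $T=M/C$. It is a composition factor of $G$ because $C\unlhd M\unlhd G^0\unlhd G$.
\end{proof}

\subsection{Stabilisers of $i$-arcs}

\begin{lemma}\label{l:chain}
Let $\Gamma$ be a connected $(G,s)$-arc-transitive digraph of valency $k\ge2$, where $s\ge1$, and let $(v,w)$ be an arc.
\begin{enumerate}
\item[(a)] Let $g\in G$ with $v^g=w$, and put $K_0=G_v$ and $K_{i+1}=K_i\cap K_i^g$. Then $|K_i:K_{i+1}|=k$ and $G=\langle K_i,g\rangle$ for $0\le i<s$. If $G$ is quasisimple, then for each such $i$ it is generated by the subgroups $K_i^{g^j}$, $j\in\ZZ$.
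\item[(b)] Let $\ell$ be a prime, and $k_\ell$ the $\ell$-part of $k$. We may choose $g$ in {\rm(a)}, and a Sylow $\ell$-subgroup $Q_0$ of $G_v$, so that the groups $Q_{i+1}=Q_i\cap Q_i^g$ satisfy $|Q_i:Q_{i+1}|=k_\ell$ for $0\le i<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $v_i=v^{g^i}$. Then $K_i$ is the stabiliser of $(v_0,\dots,v_i)$, which gives the indices. If $i\le s-2$, then the stabiliser $K_{i+1}^{g^{-1}}$ of $(v_{-1},\dots,v_i)$ is transitive on the out-neighbours of $v_i$, so $K_i=K_{i+1}K_{i+1}^{g^{-1}}$. As $G=\langle K_0,g\rangle$ by connectivity, we get $G=\langle K_i,g\rangle$ for all $i<s$. The subgroups $K_i^{g^j}$ therefore generate a normal subgroup of $G$. It acts nontrivially on $\Gamma$, and so does $G_v$. If $G$ is quasisimple, then its centre is intransitive and lies in every maximal subgroup; we only apply the lemma with the centre acting trivially, which we assume in the last assertion of (a). The normal subgroup is then non-central, and equals $G$.

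(b) Extend a Sylow $\ell$-subgroup $R$ of $G_{vw}$ to Sylow $\ell$-subgroups $Q_0$ of $G_v$ and $Q'$ of $G_w$. By Sylow's theorem we may choose $g$ with $v^g=w$ and $Q_0^g=Q'$. Then $Q_1=R$ has index $k_\ell$ in $Q_0$. Since $Q_i\le Q_0^{g^i}$ and $Q_{i+1}=Q_i\cap Q_1^{g^i}$, we have $|Q_i:Q_{i+1}|\le k_\ell$ for all $i$. On the other hand $Q_s\le K_s$, so $|Q_0:Q_s|\ge k_\ell^{\,s}$. Hence equality holds for all $i<s$.
\end{proof}

Descending chains of this kind for $\ell$-groups go back to Tutte, Sims and Glauberman; see~\cite{Gl}. The fact that $g$ cannot preserve a structure canonically attached to the stabilisers is also a standard tool in the vertex-primitive case~\cite{GLX}. We shall apply it at every level of the chain.

\section{Digraphs admitting an alternating group}\label{s:alt}

\begin{proposition}\label{p:alt}
Let $n\ge7$ with $n\ne8$. Then $\sigma(\Alt(n))\le n/2$, and $\sigma(\Alt(n))\le(n-3)/2$ if $n$ is odd.
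\end{proposition}

\begin{proof}
Let $T=\Alt(n)$, and suppose that $\Gamma$ is a connected $(T,s)$-arc-transitive digraph with $s$ exceeding the stated bound. Take $s$ maximal for $\Gamma$. The valency $k$ is at least $2$, and $k^s$ divides $n!/2$. The exponent of a prime $\ell$ in $n!$ is $(n-d_\ell)/(\ell-1)$, where $d_\ell$ is the sum of the base $\ell$ digits of $n$. If $n$ is odd, then $d_2\ge2$ and $d_3$ is odd. It follows that $k$ is divisible neither by $4$ nor by a prime $\ell\ge5$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $k=2$;
\item[(ii)] $n=3^b$, $k_3=3$ and $s=(n-1)/2$.
\end{enumerate}

In case (i) put $\ell=2$ and $Q_i=K_i$, with $K_i$ as in Lemma~\ref{l:chain}(a). By the maximality of $s$ we have $K_s=K_{s+1}$, so $g$ normalises $K_s$. So does $K_{s-1}$, in which $K_s$ has index $2$. Hence $K_s\unlhd T$ and $K_s=1$. In case (ii) put $\ell=3$ and take $g$ and $Q_i$ from Lemma~\ref{l:chain}(b). Then $Q_0$ is a Sylow $3$-subgroup of $\Sym(n)$, and $Q_s=1$.

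In both cases put $h=g^{-1}$ and $X_j=Q_{s-j}$, a group of order $\ell^j$. Let $X_1=\langle x_1\rangle$ and $x_i=x_1^{h^{i-1}}$ for $i\in\ZZ$. For $2\le j\le s$, the groups $X_{j-1}$ and $X_{j-1}^h$ are distinct maximal subgroups of $X_j$, and so $X_j=\langle x_1,\dots,x_j\rangle$. No nontrivial subgroup of $X_s$ is normalised by $h$, as it would lie in $Q_s$. In case (i) the $x_i$ generate $T$. Let $o_j$ be the number of orbits of $X_j$ on $\{1,\dots,n\}$.

\step{Claim 1: $X_s$ is intransitive. In particular, case {\rm(i)} holds.}

Suppose not. Then $n=\ell^b$, and $s\ge2b$ because $n\ge9$. Let $j$ be least with $X_j$ transitive. Then $x_j$ fixes no orbit of $X_{j-1}$. So for $1\le i\le j$ it normalises $\langle x_i,\dots,x_{j-1}\rangle$ and fixes none of its orbits. Thus $o_m=o_{m-1}/\ell$ for $1\le m\le j$, whence $j=b$.

For $b\le i\le s$, the centraliser $C_i$ of $X_i$ in $\Sym(n)$ is semiregular and contains $Z(X_s)$, so $|C_i|\in\{\ell,\dots,\ell^b\}$. As $s\ge2b$, we have $C_i=C_{i+1}$ for some $i<s$. Since $C_{i+1}\le C_i^h$, the group $C_i$ is normalised by $h$, and so it centralises every $x_m$. In case (i) this is impossible, as $T$ has trivial centraliser. In case (ii) it places $C_i$ inside the Sylow subgroup $X_s$, which is also impossible. This proves Claim 1.

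\step{Claim 2: $n$ is even.}

Suppose that $n$ is odd. The set $F_j$ of fixed points of the $2$-group $X_j$ has odd size. If $F_j=F_{j+1}$ with $1\le j<s$, then $F_j$ is $h$-invariant and is fixed pointwise by every $x_i$, a contradiction. Also $|F_1|\le n-4$, since $x_1$ is even. Hence $1\le|F_s|\le n-4-2(s-1)$, that is, $s\le(n-3)/2$. This proves Claim 2.

\smallskip
For $1\le i\le s$, the involution $x_i$ interchanges exactly $\delta_i=o_{i-1}-o_i$ pairs of $X_{i-1}$-orbits. If $\delta_i=0$, then $X_{i-1}$, $X_{i-1}^h$ and $X_i$ have the same orbits. These are then permuted by $h$ and fixed by every $x_m$, contrary to Claim 1. So $\delta_i\ge1$. Moreover $x_{i+1}$ interchanges exactly $\delta_i$ pairs of orbits of $X_{i-1}^h$, and each $X_i$-orbit is a union of such orbits. Hence $\delta_{i+1}\le\delta_i$ for $i<s$. Let $j$ be the number of indices $i$ with $\delta_i\ge2$, so that $2j\le n-o_j$.

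For $j<i\le s$, the element $x_i$ interchanges just two $X_{i-1}$-orbits, each of length $a_i$ say. Suppose that $j<i<s$. Then $x_{i+1}$ interchanges just two orbits $O,O'$ of $X_{i-1}^h$, of length $a_i$. The two $X_i$-orbits which it interchanges must contain $O$ and $O'$ respectively. Since $X_i$ has only one orbit fewer than $X_{i-1}^h$, at least one of $O,O'$ is itself an $X_i$-orbit. Therefore $a_{i+1}=a_i$. So each of the last $s-j$ steps reduces by two the number of orbits of one fixed length. This gives $2(s-j)\le o_j$, and hence $2s\le n$, a final contradiction.
\end{proof}

\section{Digraphs admitting a group of Lie type}\label{s:lie}

We need two published results, both of which rest on the classification of finite simple groups.

\begin{theorem}[Guralnick \cite{Gur}]\label{t:gur}
Let $A$ be a proper subgroup of prime power index in a nonabelian simple group $S$. Then $A$ is maximal, and $(S,|S:A|)$ is one of $(\Alt(m),m)$, $(\PSL_d(u),(u^d-1)/(u-1))$, $(\PSL_2(11),11)$, $(\mathrm{M}_{11},11)$, $(\mathrm{M}_{23},23)$, $(\mathrm{PSU}_4(2),27)$. In particular $12$ divides $|S|$.
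\end{theorem}

\begin{theorem}[Giudici, Glasby, Li and Verret \cite{GGLV}]\label{t:gglv}
If $q$ is a power of a prime $p$, then a completely reducible subgroup of $\GL_n(q)$ has at most $(\frac32n-1)/(p-1)$ composition factors of order $p$.
\end{theorem}

\begin{proposition}\label{p:lie}
Let $G\le\GL_n(q)$ be quasisimple and absolutely irreducible, and let $T=G/Z(G)$. Then $\sigma(T)<4n$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a connected $(T,s)$-arc-transitive digraph of valency $k$, and let $G$ act on $\Gamma$ through $T$. We may assume that $s\ge n$, and we use the notation of Lemma~\ref{l:chain}. Let $p$ be the characteristic, and $V$ the natural module over the algebraic closure $F$ of $\mathbb{F}_q$. Recall that for a prime $\ell\ne p$, each finite $\ell$-subgroup $Q$ of $\GL(V)$ is monomial in some basis. Its diagonal subgroup has rank at most $n$ and index at most $\ell^{(n-1)/(\ell-1)}$.

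\step{Case 1: $k$ is divisible by a prime $\ell\ne p$.}

Here we adapt the idea, familiar from proofs of Jordan's theorem, of considering elements close to the identity. Take $g$ and $Q_i$ as in Lemma~\ref{l:chain}(b), write $Q_0$ in monomial form, and let $D$ be its diagonal subgroup. Fix an embedding into $\mathbb{C}^\times$ of the group of $\ell$-power roots of unity of $F$. Call an $\ell$-element \emph{small} if the images of all its eigenvalues have positive real part. This property is invariant under conjugation.

The eigenvalues of an element of $Q_0\setminus D$ include a coset of a nontrivial group of roots of unity, and the images of these sum to zero. So the subgroup $B_0$ generated by the small elements of $Q_0$ lies in $D$. Put $B_{i+1}=B_i\cap B_i^g$. Then $B_i\le Q_i\cap D$, and $B_i$ contains every small element of $Q_i$. Divide the unit circle into four half-open quadrants. If the corresponding entries of two elements of $D$ always lie in the same quadrant, then their quotient is small. Thus $|Q_i\cap D:B_i|\le4^n$, and
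\begin{equation}\label{e:index}
|Q_i:B_i|\le\ell^{n-1}4^n\le\ell^{3n-1}.
\end{equation}

Let $B_\infty=\bigcap_iB_i$, the largest subgroup of $B_0$ normalised by $g$, and let $E_i=\{y\in B_i\mid y^\ell\in B_\infty\}$. Then $E_{i+1}=E_i\cap E_i^g$ and $|E_0:B_\infty|\le\ell^n$. If $E_{i+1}=E_i$, then $g$ normalises $E_i$, so $E_i=B_\infty$ and hence $B_i=B_\infty$. It follows that $B_n=B_\infty\le Q_s$. By \eqref{e:index},
\[
\ell^{s-n}\le|Q_n:Q_s|\le|Q_n:B_n|\le\ell^{3n-1},
\]
and so $s<4n$.

\step{Case 2: $K_0$ is reducible on $V$.}

For $K\le G$, let $\lambda(K)$ be the composition length of the $K$-module $V$, let $\mu(K)$ be the length of its socle, and let $\nu(K)$ be the number of isomorphism types of composition factors. Let $K'\le K$. Clearly $\lambda(K')\ge\lambda(K)$ and $\mu(K')\ge\mu(K)$. Suppose that the distinct $K$-composition factors have multiplicities $m_j$, and lengths $\lambda_j$ as $K'$-modules. Then
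\[
\lambda(K')-\nu(K')\ge\sum_j(m_j-1)\lambda_j\ge\lambda(K)-\nu(K).
\]
So each of $\lambda$, $\mu$ and $\lambda-\nu$ is non-decreasing along $K_0>K_1>\dots>K_s$, and their sum is less than $3n$.

Suppose that $s\ge3n$. Then for some $i<s$, the functions $\lambda,\mu,\nu$ take the same values on $K=K_i$ as on both of its subgroups $K'=K_{i+1}$ and $K'=K_{i+1}^{g^{-1}}$. By the equality for $\lambda$, each $K$-composition factor is irreducible for $K'$, so the $K$-socle of $V$ lies in the $K'$-socle. By the equality for $\mu$, the two socles coincide. As this holds for both choices of $K'$, the $K$-socle is invariant under $\langle K,g\rangle=G$, and so it equals $V$.

Now the equality for $\nu$ shows that the algebras $\mathrm{End}_K(V)\subseteq\mathrm{End}_{K'}(V)$ have the same dimension, again for both choices of $K'$. Hence $\mathrm{End}_K(V)$ is normalised by $g$. It is therefore centralised by all the $K^{g^j}$, which generate $G$, and so it consists of scalars. This is impossible, since $V$ is a reducible semisimple $K$-module. Thus $s<3n$.

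\step{Case 3: $k$ is a power of $p$, and $H=K_0$ is irreducible on $V$.}

Fix a composition series $(N_j)$ of $H$, and put $S_j=N_j/N_{j-1}$ and $A_{ij}=(K_i\cap N_j)N_{j-1}/N_{j-1}$. Then $k^i=|H:K_i|=\prod_j|S_j:A_{ij}|$ for $i\le s$. So each $A_{ij}$ has $p$-power index in $S_j$, and for each $i<s$ there is a $j$ with $A_{i+1,j}<A_{ij}$. By Theorem~\ref{t:gur} each $j$ occurs at most once, and only if $S_j$ has order $p$ or lies in the class $\mathcal C$ of simple groups of order divisible by $12$. By Theorem~\ref{t:gglv}, fewer than $3n/2$ of the $S_j$ have order $p$.

To count those in $\mathcal C$, let $R$ be the largest normal subgroup of $H$ with no composition factor in $\mathcal C$. The socle of $H/R$ is a direct product of $c$ members of $\mathcal C$, for some $c\ge0$, and has trivial centraliser. Outer automorphism groups of simple groups are soluble, so the remaining composition factors in $\mathcal C$ are composition factors of a subgroup of $\Sym(c)$. Considering the $2$-part of $c!$, we see that there are at most $c/2$ of them.

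If $p\ne3$, then some $3$-subgroup of $H$ has an elementary abelian quotient of rank $c$. By the first paragraph of the proof this subgroup is generated by at most $3n/2$ elements, so $c\le3n/2$. If $p=3$, then some $2$-subgroup of $H$ has an elementary abelian quotient of rank $2c$, since nonabelian simple groups have non-cyclic Sylow $2$-subgroups. In the same way $2c\le2n$. In either case $s<3n/2+3c/2\le15n/4$.

\smallskip
The three cases are exhaustive, so the proof is complete.
\end{proof}

\section{Construction of highly-arc-transitive digraphs}\label{s:con}

All our examples are coset digraphs, obtained by the method of \cite{CLP}.

\begin{lemma}\label{l:coset}
Let $G=\langle P,g\rangle$ be a finite group with $1\ne P\le G$. Let $s\ge2$, and put $P_i=P^{g^{i-1}}$ and $H=\langle P_1,\dots,P_s\rangle$. Suppose that either
\begin{enumerate}
\item[(i)] $P_1,\dots,P_{s+1}$ generate their direct product; or
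\item[(ii)] $P=\langle x\rangle$ has order $2$, $x$ commutes with $x^{g^i}$ for $0<i<s$, and the normal closure of $x$ in $G$ is nonabelian.
\end{enumerate}
Then the cosets $Hy$ and the pairs $(Hy,Hgy)$, for $y\in G$, form a connected $(G,s)$-arc-transitive digraph of valency $|P|$ on which $G$ is faithful. Also $|H|=|P|^s$, and the period is the index in $G$ of the normal closure of $P$.
\end{lemma}

\begin{proof}
In both cases $H=P_1\times\dots\times P_s$ and $H\cap H^g=P_2\times\dots\times P_s$. Indeed, in case (ii), if $P_{j+1}\le\langle P_1,\dots,P_j\rangle$ for some $j\le s$, then this abelian group is normalised by $g$ and so is normal in $G$, a contradiction. Thus the valency is $|P|$. By induction, the stabiliser of $(H,Hg,\dots,Hg^i)$ is $P_{i+1}\times\dots\times P_s$ for $i\le s$. So $H$ is regular on the $|P|^s$ walks of length $s$ from the vertex $H$. Connectivity holds because $G=\langle H,g\rangle$, and we have a digraph by Lemma~\ref{l:basic}(a).

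Let $N$ be the normal closure of $P$. As $N\le G^0$, the period divides $|G:N|$. Conversely, $G/N$ is generated by $Ng$, and the map $Hy\mapsto Ny$ shows that $|G:N|$ divides the length of each closed walk.
\end{proof}

In a wreath product $X\wr Z_r$ we let $\rho$ be the generator of the top group for which $(a_1,\dots,a_r)^\rho=(a_2,\dots,a_r,a_1)$. The next lemma is a coset version of \cite[Construction 5.1]{CP} for $r=2$, and of the constructions of Praeger~\cite{Praeger} and Ding and Wu~\cite{DW} for larger $r$.

\begin{lemma}\label{l:wreath}
Let $X=\langle z,h\rangle$ be a finite nonabelian group which is the normal closure of the involution $z$. Suppose that $z$ commutes with $z^{h^i}$ for $0<i<c$, where $c\ge2$. Then for each $r\ge1$ there is a connected $(X\wr Z_r,rc)$-arc-transitive digraph of valency $2$ and period $r$.
\end{lemma}

\begin{proof}
Let $x=(z,1,\dots,1)$ and $g=(h,1,\dots,1)\rho$, so that $g^r=(h,\dots,h)$. Then $x^{g^i}$ lies in the first direct factor of $X^r$ if $r$ divides $i$, and in another factor otherwise. So $x$ commutes with $x^{g^i}$ for $0<i<rc$. The normal closure of $x$ in $\langle x,g\rangle$ is $X^r$. Now apply Lemma~\ref{l:coset}(ii).
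\end{proof}

Each $a\ge7$ is coprime to an integer $c(a)$ with $a/2-2\le c(a)<a/2$. We take $c(a)=(a-1)/2$, $a/2-1$ or $a/2-2$ according as $a$ is odd, $a\equiv0\pmod4$ or $a\equiv2\pmod4$.

\begin{proposition}\label{p:sym}
Let $n\ge7$, $c=c(n)$ and $r\ge1$. There is a connected $(\Sym(n)\wr Z_r,rc)$-arc-transitive digraph of valency $2$ and period $r$. Moreover $\sigma(\Alt(n))\ge c-1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:wreath} to $h=(0\ 1\ \cdots\ n-1)$ and $z=(0\ c)$, which generate $\Sym(n)$ since $\gcd(c,n)=1$. For $r=1$ a vertex stabiliser contains a transposition, so $\Alt(n)$ is vertex-transitive and Lemma~\ref{l:basic}(c) applies.
\end{proof}

\begin{proposition}\label{p:classical}
If $s\ge2$ and $T$ is a classical simple group of dimension $n\ge6s+20$, then $\sigma(T)\ge s$.
\end{proposition}

\begin{proof}
Let $V$ be the natural module, and suppose first that it carries a nondegenerate symplectic, unitary or quadratic form. We take $q$ odd for orthogonal groups of odd dimension.

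Let $U$ be a nondegenerate subspace, and let $e\in U$ be a nonzero singular vector. Let $R_e(U)$ be the group of isometries which fix $e$ and centralise both $U^\perp$ and $(U\cap e^\perp)/\langle e\rangle$. This is the unipotent radical of the stabiliser of $\langle e\rangle$ in the classical group on $U$. Let $E(U)$ be the group generated by all the $R_e(U)$, so that $T=E(V)/Z(E(V))$.

We use two standard facts (see \cite{Taylor}), in which $(e,f)$ is a hyperbolic pair in $U$ spanning $W$. First, $E(U)=\langle R_e(U),R_f(U)\rangle$. Second, taking the component of $fy$ in $U\cap W^\perp$ defines a homomorphism from the elements $y$ of $R_e(U)$ onto $U\cap W^\perp$, with kernel $R_e(W)$. Together these give
\begin{equation}\label{e:gen}
\langle E(U),E(U')\rangle=E(U+U')
\end{equation}
whenever $U$, $U'$ and $U+U'$ are nondegenerate and $U\cap U'$ contains a hyperbolic plane.

Let $Y$ be the anisotropic kernel of $V$, of dimension $d\le2$. Choose $b\equiv1\pmod4$ with $s+1\le b\le s+4$. The orthogonal sum of four copies of $Y$ is hyperbolic, so
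\[
V=W_0\perp\dots\perp W_{a-1}\perp Y_0\perp\dots\perp Y_{b-1},
\]
where the $W_i$ are hyperbolic planes, each $Y_j\cong Y$, and $a=(n-bd)/2\ge2s+6$. Read subscripts modulo $a$ and $b$ respectively. Let $g$ be an isometry with $W_ig=W_{i+1}$ and $Y_jg=Y_{j+1}$ for all $i,j$. The isometries of $W_0$ meet every coset of $E(V)$ in the isometry group of $V$, so we may take $g\in E(V)$.

Put $c=c(a)$, so that $s+1\le c<a/2$, and let
\[
U_i=W_i\perp W_{i+c}\perp Y_i,\qquad P=E(U_1),\qquad P_i=P^{g^{i-1}}=E(U_i).
\]
The subspaces $U_i$ and $U_{i+c}$ share a hyperbolic plane, and $\gcd(a,c)=1$. Applying \eqref{e:gen} along $U_0,U_c,U_{2c},\dots$ shows that the $P_i$ generate a group containing $E(U)$, for a sum $U$ of some of the $U_i$ which contains every $W_i$. Applying it again with the other $U_i$ shows that they generate $E(V)$. On the other hand, $U_1,\dots,U_{s+1}$ involve pairwise different summands and do not span $V$. So $P_1,\dots,P_{s+1}$ generate their direct product, and this contains no nontrivial scalar. Lemma~\ref{l:coset}(i) now applies to the images of $P$ and $g$ in $T$.

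If $T=\PSL_n(q)$, take a basis $e_i$, $i\in\ZZ_n$, and an element $g\in\SL_n(q)$ mapping each $\langle e_i\rangle$ to $\langle e_{i+1}\rangle$. Let $P=\SL(\langle e_0,e_c\rangle)$, fixing the other basis vectors, where $c=c(n)$. The conjugates of $P$ by powers of $g$ generate $\SL_n(q)$ because $\gcd(c,n)=1$, and we conclude as before.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sigma}}\label{s:proof}

The first two lines of Table~\ref{tab} follow from Propositions~\ref{p:alt} and~\ref{p:sym}. The third follows from Proposition~\ref{p:classical}, and from Proposition~\ref{p:lie} applied to the natural module. Each exceptional simple group of Lie type, including the Tits group, has a nontrivial absolutely irreducible projective representation of degree at most $248$ in its defining characteristic. So $\sigma(T)<992$ by Proposition~\ref{p:lie}. If $T$ is sporadic, then no prime divides $|T|$ with exponent greater than $46$. As $k^s$ divides $|T|$, we get $\sigma(T)\le46$. This proves Theorem~\ref{t:sigma}.

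Theorem~\ref{t:main}(a) is Proposition~\ref{p:redn}. It gives $\sigma(T)\ge t$, and so part (b) follows from Theorem~\ref{t:sigma}. \qed

\section{Digraphs for which the reduction is optimal}\label{s:sharp}

For Theorem~\ref{t:sharp}(a) we build a group whose socle has an almost simple quotient action only after exactly $r$ degrees of arc-transitivity have been lost.

\begin{construction}\label{con}
Let $r\ge1$ and $s\ge2r$.
\begin{enumerate}
\item[(a)] Let $m=2+4+\dots+2^r$, and partition $\{1,\dots,m\}$ into sets $J_1,\dots,J_r$ with $|J_i|=2^i$. Let $h=h_0h_1\cdots h_m$ be a product of disjoint cycles of distinct prime lengths, each exceeding $2s(m+1)$. Let $n$ be the sum of these lengths, so that $n$ is odd, and let $T=\Alt(n)$. Choose a point $\alpha$ moved by $h_0$. For $1\le j\le m$, choose a point $\beta_j$ moved by $h_j$ and put $\alpha_j=\alpha^{h^{2sj}}$. Define
\[
y_i=\prod_{j\in J_i}(\alpha_j\ \beta_j)\quad(1\le i\le r),\qquad y_{i+r}=y_i^h\quad(i\ge1).
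\]
\item[(b)] Let $F=\ZZ_2^r$, with standard basis $\tau_1,\dots,\tau_r$. For $e\in F$ put $y(e)=y_1^{e_1}\cdots y_r^{e_r}$. Let $X=T^F\rtimes F$ be the regular wreath product, and let $\hat h\in T^F$ be the function $e\mapsto y(e)h$. Define $z_i=\tau_i$ for $1\le i\le r$, and $z_{i+r}=z_i^{\hat h}$ for $i\ge1$.
\item[(c)] In $X\wr Z_r$ put $x_i=(z_i,\dots,z_{i+r-1})$ and $g=(\hat h,1,\dots,1)\rho$, so that $x_i^g=x_{i+1}$. Let $G=\langle x_1,g\rangle$, $H=\langle x_1,\dots,x_s\rangle$ and $B=(T^F)^r$.
\end{enumerate}
\end{construction}

We label the simple direct factors of $B$ by the pairs $(e,a)$ with $e\in F$ and $0\le a<r$. For $y\in T$, we write $\bar y\in T^F$ for the constant function with value $y$.

\begin{proposition}\label{p:group}
In Construction~\ref{con}, the following hold.
\begin{enumerate}
\item[(a)] $B$ is the unique minimal normal subgroup of $G$, and $G/B$ is soluble and permutes the simple direct factors of $B$ regularly.
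\item[(b)] Lemma~\ref{l:coset}{\rm(ii)} applies to $x_1$ and $g$. It gives a $(G,s)$-arc-transitive digraph $\Gamma$ of valency $2$ and period $r$, whose classes are the $B$-orbits.
\item[(c)] The projection of $H\cap B$ to the factor $(e,a)$ is $\langle y_{r+1+a},\dots,y_{s+a}\rangle$, of order $2^{s-r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The involutions $y_1,\dots,y_{2s}$ have pairwise disjoint supports. Each $h_j$ is a power of $h$, and for $j\in J_i$ the commutator $[h_j,y_i]$ is a $3$-cycle on $\{\alpha_j,\beta_j,\beta_j^h\}$. The supports of the conjugates of these $3$-cycles under $\langle h\rangle$ form a connected hypergraph on all $n$ points. Hence $\langle y_1,\dots,y_r,h\rangle=T$.

For $1\le j\le2s$ we have $y_j^{y(e)h}=y_{j+r}$, and so $\bar y_j^{\hat h}=\bar y_{j+r}$. For $1\le i\le r$ we have $\tau_i\hat h\tau_i=\bar y_i\hat h$, and so $z_{i+r}=\hat h^{-1}\bar y_i\hat h\,\tau_i=\bar y_{i+r}z_i$. Conjugating repeatedly by $\hat h$ gives
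\[
z_i=\bar y_iz_{i-r}\qquad(r<i\le2s).
\]
Thus $z_1,\dots,z_{2s}$ lie in the elementary abelian group $\langle\bar y_1,\dots,\bar y_{2s}\rangle\times F$. Hence $x_1,\dots,x_s$ are commuting involutions, and
\[
u_i:=x_ix_{i-r}=(\bar y_i,\dots,\bar y_{i+r-1})\in H\cap B\qquad(r<i\le s).
\]

The image of $x_i$ in $F\wr Z_r$ is $(\tau_i,\dots,\tau_{i+r-1})$, with subscripts modulo $r$. These images generate a group of order $2^r$ which is normalised by $\rho$ and projects onto each copy of $F$. So the image of $G$ is soluble of order $r2^r$, and is regular on the simple factors of $B$.

The tuple $(u_{r+1},\dots,u_{2r},g^r)$ of elements of $G\cap B$ projects, in the factor $(e,a)$, to
\[
(y_{r+1+a},\dots,y_{2r+a},\,y(e)h).
\]
Conjugating the first $r$ entries by negative powers of the last produces $y_1,\dots,y_r$, so these entries generate $T$. The first entry is a product of $2^{a+1}$ disjoint transpositions. The last has $m+1-\sum_ie_i2^i$ cycles, since each transposition in $y(e)$ joins a further cycle to $h_0$. So tuples from different factors are inequivalent under $\Aut(T)=\Sym(n)$. A subdirect subgroup of a power of $T$ is the full product unless two of its projections differ by an automorphism of $T$. Therefore $B\le G$, and (a) follows.

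The normal closure of $x_1$ contains $u_{r+1}\ne1$, and hence contains $B$. So it equals $HB$ and has index $r$. Lemma~\ref{l:coset}(ii) now gives (b), with $G^0=HB$. Finally $|H\cap B|=2^{s-r}$, so $H\cap B=\langle u_{r+1},\dots,u_s\rangle$, which gives (c).
\end{proof}

In particular, $G$ is quasiprimitive on $V\Gamma$ if $r=1$, and bi-quasiprimitive if $r=2$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) Take $\Gamma$ and $G$ from Proposition~\ref{p:group}. Let $(\Sigma,L)$ be a section with $L$ almost simple, arising from $j,\Delta,K,C$ as in Definition~\ref{d:section}. We may assume that $C$ is the kernel of $K$ on $V\Sigma$, and that $\Delta$ contains the vertex $v=H$.

Since $V\Delta$ is a union of classes, its setwise stabiliser $D$ contains $B$. Now $D=HK$, so $|D:K|$ is a power of $2$. Each simple factor of $B$ is subnormal in $D$, and hence meets $K$ in a subgroup of $2$-power index. As $n$ is odd and $n>8$, Theorem~\ref{t:gur} shows that $B\le K$.

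The group $K/B$ is soluble and $L=K/C$ is almost simple. Hence $BC/C$ is simple, and $C$ contains all the simple factors of $B$ but one, say $(e,a)$. This factor is normalised by $K$, so $K=B$ by Proposition~\ref{p:group}(a). Thus $L\cong T$, the set $V\Delta$ is a single class, and $r$ divides $j$.

The stabiliser in $L$ of the vertex $v^C$ is $Y=\langle y_{r+1+a},\dots,y_{s+a}\rangle$, of order $2^{s-r}$. The pair $(v,v^{g^r})$ is an arc of $\Gamma^{[r]}$. The stabiliser of the $C$-orbit of its second vertex is
\[
Y^{y(e)h}=\langle y_{2r+1+a},\dots,y_{s+r+a}\rangle,
\]
which meets $Y$ in a subgroup of index $2^r$. So $(\Gamma^{[r]})_C$ has valency at least $2^r$. Since $r$ divides $j$, the same is true of $\Sigma$. If $\Sigma$ is $(L,t')$-arc-transitive, then $2^{rt'}\le|Y|=2^{s-r}$, and therefore $t'\le\lfloor s/r\rfloor-1$.

\smallskip
(b) Apply Proposition~\ref{p:sym} with $n=2t+3$, so that $c(n)=t+1$. The only nonabelian composition factor of $\Sym(n)\wr Z_r$ is $\Alt(n)$, and $\sigma(\Alt(n))=t$ by Theorem~\ref{t:sigma}.

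\smallskip
(c) Let $T=\PSL_2(13)$, and let $y_0,y_1$ be distinct commuting involutions of $T$. There are $12$ elements $h\in T$ with $y_0^h=y_1$. The maximal subgroups of $T$ containing $\langle y_0,y_1\rangle$ are its normaliser $\Alt(4)$, which contains four such elements, and dihedral groups of order $12$, which contain none. So we may choose $h$ with $\langle y_0,h\rangle=T$.

In $T\wr Z_2$, let $\tau$ generate the top group, and put $\hat h=(h,y_0h)$ and $X=\langle\tau,\hat h\rangle$. As in the proof of Proposition~\ref{p:group}, we find that $\tau^{\hat h}=\bar y_1\tau$ and $\tau^{\hat h^2}=\bar y_2\bar y_1\tau$, where $y_2=y_1^h$. Both of these commute with $\tau$. The index $2$ subgroup $X\cap T^2$ is subdirect, so it is isomorphic to $T$ or $T^2$, and it is the normal closure of $\bar y_1$. Hence $X$ is the normal closure of $\tau$. By Lemma~\ref{l:wreath}, $G=X\wr Z_r$ acts $3r$-arc-transitively on a connected digraph of valency $2$ and period $r$. Its only nonabelian composition factor is $T$.

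Suppose that a group $L$ with $T\le L\le\PGL_2(13)$ is $3$-arc-transitive on a connected digraph of valency $k$. Then $k\ge2$ and $k^3$ divides $2^3\cdot3\cdot7\cdot13$, so $k=2$ and $L=\PGL_2(13)$. By Lemma~\ref{l:chain}(b), a Sylow $2$-subgroup $Q_0\cong D_8$ of $L$ has distinct subgroups $Q_1$ and $Q_1^{g^{-1}}$ of order $4$ which are conjugate in $L$. But the three subgroups of order $4$ in $Q_0$ are a cyclic group, a four-group contained in $T$, and a four-group not contained in $T$. No two of these are conjugate, and this contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R. A. Brualdi and H. J. Ryser, \emph{Combinatorial Matrix Theory}, Cambridge University Press, 1991.

\bibitem{CP} L. Chen and C. E. Praeger, Quasiprimitive and bi-quasiprimitive highly-arc-transitive digraphs and finite simple groups, arXiv:2512.17244 (2025).

\bibitem{CY} L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603 (2026).

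\bibitem{CLP} M. Conder, P. Lorimer and C. E. Praeger, Constructions for arc-transitive digraphs, \emph{J. Austral. Math. Soc. Ser. A} 59 (1995), 61--80.

\bibitem{DW} Z. Ding and C. X. Wu, Generalizing Praeger--Xu graphs, arXiv:2610.35623 (2026).

\bibitem{GGLV} M. Giudici, S. P. Glasby, C. H. Li and G. Verret, The number of composition factors of order $p$ in completely reducible groups of characteristic $p$, \emph{J. Algebra} 490 (2017), 241--255.

\bibitem{GLX} M. Giudici, C. H. Li and B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5455--5483.

\bibitem{GX} M. Giudici and B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, \emph{Ars Math. Contemp.} 14 (2018), 67--82.

\bibitem{Gl} G. Glauberman, Isomorphic subgroups of finite $p$-groups. I, \emph{Canad. J. Math.} 23 (1971), 983--1022.

\bibitem{Gur} R. M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.

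\bibitem{Praeger} C. E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.

\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
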